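# FIBRES OF THE ORBIT METHOD MAP

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a simple adjoint group over $\mathbf C$ with Lie algebra $\mathfrak g=\mathfrak g^*$, and let $Or(\mathfrak g)$ be the set of $G$-orbits in $\mathfrak g$. For $y\in\gamma\in Or(\mathfrak g)$ put $A_\gamma=G_y/G_y^0$ and $\hat\gamma=G/G_y^0$. A *cover* of $\gamma$ is a quotient of $\hat\gamma$ by a subgroup of $A_\gamma$. The group $A_\gamma$ is abelian or is one of the symmetric groups $S_3,S_4,S_5$.

The *cycle* of an ideal $J$ of $U(\mathfrak g)$ or $S(\mathfrak g)$ is the top dimensional cycle of the scheme defined by $\mathrm{gr}\,J$. The cycle of $\gamma$ is that of the ideal of $\bar\gamma$. It is a multiple of the closure of a nilpotent orbit, which we call the *limit* of $\gamma$.

**0.2.** For a nilpotent Lie algebra, Dixmier parametrized the primitive ideals by coadjoint orbits. Losev [Lo22] constructed a semisimple counterpart
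$$\mathcal J:Or(\mathfrak g)\to \mathrm{Prim}\,U(\mathfrak g).$$
He showed that $\mathbf C[\gamma]$ is a filtered Poisson deformation of the algebra of functions on a cover of the limit of $\gamma$. The Poisson deformations and the quantizations of that algebra have the same parameter space. Let $\mathcal A(\gamma)$ be the quantization with the same parameter as $\mathbf C[\gamma]$. Then $\mathcal J(\gamma)$ is the kernel of $U(\mathfrak g)\to\mathcal A(\gamma)$. The construction extends to covers [LMM21, §7.8]. Applied to $\hat\gamma$, it gives an ideal which we denote by $\hat{\mathcal J}(\gamma)$.

For classical $\mathfrak g$, Losev proved that $\mathcal J$ is injective [Lo22, Theorem 5.3], and Topley [T23] determined its image. In [Lo22, §1.3] injectivity is stated as an expectation for exceptional $\mathfrak g$.

**0.3.** We show that $\mathcal J$ fails to be injective in every exceptional type, and we determine all of its fibres. With two exceptions in type $E_8$, each orbit $\gamma$ with $A_\gamma=S_r$, $r\ge3$, gives a fibre of cardinality $r-1$, lying over $\hat{\mathcal J}(\gamma)$. No other fibre has more than one element. See Theorem 1.2.

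We then modify $\mathcal J$ on these fibres, without making choices. The result is an injective map from $Or(\mathfrak g)$ to completely prime primitive ideals which preserves cycles, in all types. See Theorem 1.3. All constructions are compatible with products, so the semisimple case follows.

**0.4.** The method resembles a computation of Lusztig [L26, 2.4]. He cuts a union of strata of $\mathfrak{sp}_4$ by the Slodowy slice at a codimension two degeneration of the subregular orbit. He finds two components: a one parameter family of quadrics, and the finite quotient $\mathbf C^3/\pm1$. The second is attached to the first along the singular quadric $\mathbf C^2/\pm1$. Thus a slice in codimension two shows the parameter value at which two families of orbits meet.

We study such slices for Poisson deformations and for quantizations simultaneously. For quantizations the attaching point moves from $0$ to $1/4$, in a suitable coordinate. This shift is the simplest instance of the barycenter parameter of [LMM21, §5.3]. We show that such shifts account for all failures of injectivity. The form of Theorem 1.2, in which fibres are read off from a centralizer, is similar to that of [L26, Theorem 1.4].

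**0.5.** Losev also conjectured [Lo22, §4] that the $G$-module $\mathbf C[\gamma]$ determines the birational sheet containing $\gamma$. Ambrosio and Costantini [AC20] proved this for spherical orbits. In §4 we prove it in general, and deduce that the bimodule $\mathcal A(\gamma)$ determines $\gamma$.

## 1. The maps $\mathcal J$ and $\mathcal J'$

**1.1.** Twelve nilpotent orbits have a nonabelian component group, see [CM93, §8.4]. The group is $S_4$ for $F_4(a_3)$ and $S_5$ for $E_8(a_7)$. It is $S_3$ for the following orbits.

Type $G_2$: $G_2(a_1)$.

Type $E_6$: $D_4(a_1)$.

Type $E_7$: $D_4(a_1)$, $E_7(a_5)$.

Type $E_8$: $D_4(a_1)$, $D_4(a_1)+A_1$, $E_7(a_5)$, $E_8(b_6)$, $E_8(a_6)$, $E_8(b_5)$.

If $s+n\in\gamma$ is a Jordan decomposition, then $A_\gamma$ is nonabelian exactly when the component of $n$ in some simple factor of $\mathfrak g_s$ is in this list.

Let $\mathcal R$ be the set of orbits $\gamma$ with $A_\gamma$ nonabelian, with two orbits in type $E_8$ removed. These are the nilpotent orbit $D_4(a_1)+A_1$ and a non-nilpotent orbit $\gamma_{ex}$ with limit $E_8(a_7)$, defined in 3.5.

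**Theorem 1.2.** *(a) The map $\hat{\mathcal J}$ is a bijection from $\mathcal R$ to the set of ideals having more than one preimage under $\mathcal J$.*

*(b) If $\gamma\in\mathcal R$ and $A_\gamma\cong S_r$, then $|\mathcal J^{-1}(\hat{\mathcal J}(\gamma))|=r-1$.*

In particular, $\mathcal J$ is injective if and only if $\mathfrak g$ is classical. In types $G_2,F_4,E_6$ exactly one fibre has more than one element, and its cardinality is $2,3,2$ respectively. In types $E_7,E_8$ there are infinitely many such fibres.

Let $\mathcal Q$ be the set of kernels of the comoment maps $U(\mathfrak g)\to\mathcal A$, where $\mathcal A$ runs through the filtered quantizations of algebras of functions on covers of nilpotent orbits. These kernels are completely prime primitive ideals.

**Theorem 1.3.** *(a) Each nonempty fibre of $\mathcal J$ contains exactly one $\gamma$ whose cycle equals that of $\mathcal J(\gamma)$.*

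*(b) There is a bijection $\mathcal J':Or(\mathfrak g)\to\mathcal Q$ which preserves cycles and agrees with $\mathcal J$ on the orbits in (a).*

The map $\mathcal J'$ is defined in 3.1. In the rest of this section we reformulate the two theorems and treat the case of abelian component groups. The proofs are completed in §3.

**1.4.** Fix a nilpotent orbit $\mathbb O=Ge$. Put $A=A_{\mathbb O}$ and $R=\mathbf C[\hat{\mathbb O}]$, graded so that $\mathfrak g$ has degree $2$. For a subgroup $K\subset A$ let $X_K=\mathrm{Spec}\,R^K$. This is a conical symplectic singularity, so it is normal and Cohen–Macaulay. It has finitely many $G$-orbits, all of even codimension.

Let $t\in\{0,1\}$. A *$t$-deformation* of $R^K$ is a filtered Poisson deformation if $t=0$, and a filtered quantization if $t=1$. Its Rees algebra has a bracket satisfying $ab-ba=t\hbar^2\{a,b\}$. The $G$-action and the comoment map lift to any $t$-deformation, uniquely up to isomorphism. We use the following result, see [N10] and [Lo22, Theorem 3.4, §3.7].

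(a) *For either $t$, the isomorphism classes of $t$-deformations of $R^K$ are parametrized by*
$$H^2(X_K^{reg},\mathbf C)\times\prod_{\mathcal L}\mathfrak P_{\mathcal L}/W_{\mathcal L},$$
*compatibly with isomorphisms of graded Poisson algebras.*

Here $\mathcal L$ runs through the symplectic leaves of codimension two. The space $\mathfrak P_{\mathcal L}$ and the group $W_{\mathcal L}$ are the monodromy invariants in the Cartan space and the Weyl group of the transversal Kleinian singularity.

**1.5.** A *formal $t$-deformation* of $\hat{\mathbb O}/K$ is a $G\times\mathbf C^*$-equivariant sheaf $\mathcal D$ of flat complete $\mathbf C[[\hbar]]$-algebras, together with:

- a bracket as in 1.4;
- an equivariant Poisson isomorphism $\mathcal D/\hbar\mathcal D=\mathcal O$;
- a comoment map of degree $2$ lifting the given one.

Such an object has no nontrivial automorphisms. Indeed, the leading term of a nontrivial automorphism would be a nonzero vector field killing $\mathfrak g$, whereas $\hat{\mathbb O}/K\to\mathfrak g$ is unramified.

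Let $\mathcal E^t$ be the set of isomorphism classes of formal $t$-deformations of $\hat{\mathbb O}$. The group $A$ acts on it. For $p\in\mathcal E^t$ let $\mathcal D_p$ be the corresponding sheaf and let $A_p$ be the stabilizer of $p$. By the previous paragraph, $A_p$ acts on $\mathcal D_p$.

(a) *The formal $t$-deformations of $\hat{\mathbb O}/K$ are the sheaves $\mathcal D_p^K$ with $p\in(\mathcal E^t)^K$.*

For $t=0$ this is the unique lifting of étale covers to nilpotent thickenings. For $t=1$ it follows from [Lo10, Theorem 1.1], which goes back to Moeglin. That theorem identifies the formal $1$-deformations of $\hat{\mathbb O}/K$, through their completed stalk at the base point, with the $K$-fixed one dimensional modules over the finite $W$-algebra of $e$.

We say that a subgroup $K\subset A_p$ is *flat for $p$* if $\Gamma(\mathcal D_p)^K\to R^K$ is surjective. In that case the $\mathbf C^*$-finite part of $\Gamma(\mathcal D_p)^K$ is the Rees algebra of a $t$-deformation $\mathcal A_K(p)$ of $R^K$. Conversely, a $t$-deformation of $R^K$ can be localized to $\hat{\mathbb O}/K$, and it is recovered from global sections because $\mathbf C[\hat{\mathbb O}/K]=R^K$. Hence
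$$Z^t_K=\{p\in\mathcal E^t;\ K\text{ is flat for }p\}$$
is identified with the set of classes of $t$-deformations of $R^K$. Put $Z^t=\bigcup_KZ^t_K$.

Averaging a lift over $K'$ gives:

(b) *If $K\subset K'\subset A_p$ and $K$ is flat for $p$, then so is $K'$.*

Matching parameters in 1.4(a) gives bijections

(c) $\qquad\beta_K:Z^0_K\to Z^1_K,\qquad a\beta_K(q)=\beta_{aKa^{-1}}(aq)\quad(a\in A).$

**1.6.** For $p\in Z_K^t$ let $J(p)$ be the kernel of the comoment map of $\mathcal A_K(p)$. It is an ideal of $S(\mathfrak g)$ or $U(\mathfrak g)$, and does not depend on $K$.

(a) *For $p,p'\in Z^t$ we have $J(p)=J(p')$ if and only if $p'\in Ap$.*

Assume first that $t=1$. Global sections embed in the completed stalk, so $J(p)$ is the primitive ideal that Losev attaches to the $W$-algebra module $p$. Now (a) follows from [Lo11, Theorem 1.2.2]. The same theorem gives:

(b) *For $p\in Z^1$, the cycle of $J(p)$ is $[A:A_p]\,\bar{\mathbb O}$.*

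Assume now that $t=0$. Let $S$ be the Slodowy slice at $e$. Let $\mathfrak N$ be the étale cover, extending $\hat{\mathbb O}\to\mathbb O$, of the formal neighbourhood of $\mathbb O\times0$ in $\mathfrak g\times\mathbf C$. The moment map embeds $\mathrm{Spf}\,\mathcal D_p$ in $\mathfrak N$ as a closed $G$-stable formal subscheme, which determines $p$.

Since $G\times S\to\mathfrak g$ is smooth, this subscheme is determined by its intersection with $S\times\mathbf C$ at the base point. By transversality, the intersection is a formal curve mapping isomorphically to the $\hbar$-disc. It is stable under the contracting Kazhdan action. Hence it is the germ of the closure of the $\mathbf C^*$-orbit of $(y_p,1)$, for a unique $y_p\in S$.

Thus $p\mapsto y_p$ is injective and equivariant for the centralizer of the $\mathfrak{sl}_2$-triple, and $J(p)$ is the ideal of the orbit $\gamma_p=Gy_p$. Since $\mathcal A_K(p)$ is finite over $S(\mathfrak g)$, we have $\dim\gamma_p=\dim\mathbb O$. So $y_p$ lies in a sheet containing $e$. By Katsylo's theorem [K82], each $G$-orbit in such a sheet meets $S$ in a single $A$-orbit. This proves (a).

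**1.7.** For $q\in Z^0_K$ the algebra $\mathcal A_K(q)$ is a normal domain, since its associated graded algebra is. It is finite over $\mathbf C[\bar\gamma_q]$, so it is the algebra of functions on a cover of $\gamma_q$. By the results recalled in 0.2, every cover of an orbit with limit $\mathbb O$ arises in this way.

If $\mathcal A_K(q)=\mathbf C[\gamma_q]$, then the normal subalgebra $\mathcal A_{A_q}(q)$ must be all of $\mathcal A_K(q)$, so $K=A_q$. In view of 1.6(a), we obtain:

(a) *The map $q\mapsto\gamma_q$ identifies $Z^0/A$ with the set of orbits with limit $\mathbb O$. We have $\mathbf C[\gamma_q]=\mathcal A_{A_q}(q)$, and the cycle of $\gamma_q$ is $[A:A_q]\,\bar{\mathbb O}$.*

(b) *We have $\mathcal J(\gamma_q)=J(\beta(q))$, where $\beta(q)=\beta_{A_q}(q)$.*

Comparing multiplicities shows that the cover given by $\mathcal A_K(q)$ has degree $[A_q:K]$. Hence:

(c) *We have $\mathbf C[\hat\gamma_q]=\mathcal A_N(q)$ for a subgroup $N$ of least order among those flat for $q$. If $N$ is normal in $A_q$, then $A_{\gamma_q}\cong A_q/N$.*

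By 1.6, the set $Z^1/A$ is the part of $\mathcal Q$ with associated variety $\bar{\mathbb O}$. So it is enough to study the $A$-equivariant map $\beta:Z^0\to Z^1$ for each $\mathbb O$.

**1.8.** A point $q\in Z^0$ is determined by $\beta(q)$ together with $A_q$. By 1.5(c), we have $A_q\subset A_{\beta(q)}$, and $A_q$ is its own normalizer in $A_{\beta(q)}$. Similarly, for $p\in Z^1$ the group $A_p$ is a self-normalizing subgroup of the stabilizer of $\beta_{A_p}^{-1}(p)$.

We call $q$ (resp. $p$) *balanced* if the inclusion just described is an equality. Then $\beta$ is a bijection between the balanced points of $Z^0$ and those of $Z^1$. By 1.6(b) and 1.7(a), $q$ is balanced if and only if $\gamma_q$ and $\mathcal J(\gamma_q)$ have the same cycle.

If $A$ is abelian, all points are balanced, and all groups $A_{\gamma_q}$ are abelian by 1.7(c). So Theorems 1.2 and 1.3 hold for orbits with limit $\mathbb O$, with $\mathcal J'=\mathcal J$. This is in substance Losev's argument for classical types.

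If $\mathbb O$ is rigid, it is a sheet, so $Z^0$ is a point by 1.6. Each $Z^1_K$ is then a point. The point of $Z^1_{\{1\}}$ is $A$-fixed, so it lies in every $Z_K^1$ by 1.5(b). Thus $Z^1$ is a point. This settles the rigid orbit $D_4(a_1)+A_1$ in type $E_8$.

## 2. Slices in codimension two

**2.1.** In §2 and §3, $\mathbb O$ is one of the other eleven orbits in 1.1. We write $X=X_{\{1\}}$. For a $G$-orbit $x\subset X$ of codimension two, let $I_x\subset A$ be the stabilizer of any point of $x$. If the transversal singularity of $X_A$ along the image of $x$ is $\mathbf C^2/\Gamma$, then $I_x$ is a quotient of $\Gamma$.

We call $x$ a *branch orbit* if $|I_x|=2$ and $\Gamma$ is cyclic of order $2$ or $4$. In that case the transversal singularity of $X_K$ along the image of $x$ is the quotient of $\mathbf C^2$ by a cyclic group of order
$$n_{K,x}=|\Gamma|\cdot|K\cap I_x|/2.$$

We use two known results. The first is in the tables of [FJLS17].

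(a) *If $A=S_3$, the singularities of $X_A$ in codimension two have type $A_1,A_2,A_3$ or $D_4$. For $E_8(a_6)$ they have type $A_3$.*

The second is the main theorem of [FJLS23], together with [JLSY26, §1].

(b) *Assume that $\mathbb O$ is not one of the orbits $E_7(a_5)$, $E_8(a_6)$ in type $E_8$. Then $\mathbb O$ is special. The Slodowy slice $\mathcal S$ of $\bar{\mathbb O}$ at the minimal orbit of its special piece is $(\mathfrak h\oplus\mathfrak h^*)/S_d$, where $\mathfrak h$ is the reflection representation of $S_d$. We have $\mathcal S^{reg}=\mathcal S\cap\mathbb O$, and the map $S_d=\pi_1(\mathcal S^{reg})\to A$ is injective. It is bijective except for $E_8(b_6)$, where $d=2$.*

**Lemma 2.2.** *(a) If $A=S_4$ or $S_5$, the orbits of codimension two in $X$ can be indexed as $x_\tau$ by the transpositions $\tau\in A$, so that $I_{x_\tau}=\langle\tau\rangle$. The variety $X$ is smooth along them.*

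*(b) If $A=S_3$, then $|I_x|\le3$ for every $x$, and a branch orbit exists.*

*Proof.* In the situation of 2.1(b), the preimage of $\mathcal S$ in $X$ is normal and transversal to the orbits. It is therefore a disjoint union of copies of $\mathfrak h\oplus\mathfrak h^*$. The fixed space of a transposition then gives a branch orbit along which $X$ is smooth.

If $A=S_4$ or $S_5$, there is only one copy. Moreover $\bar{\mathbb O}$ has a single orbit of codimension two, namely $C_3(a_1)$ or $E_7(a_5)$, and this orbit meets $\mathcal S$. Hence every $x$ meets $\mathfrak h\oplus\mathfrak h^*$, and (a) follows.

The bound in (b) follows from 2.1(a), since the groups $\Gamma$ occurring there have prime power order. It remains to find a branch orbit in the two cases omitted from 2.1(b).

Consider the orbit $x_{(12)}$ attached to $E_8(a_7)$. Its stabilizer in $S_5$ is $S_2\times S_3$. So it is a Galois cover of $E_7(a_5)$ with group $S_3$, and the variety $X$ attached to $E_7(a_5)$ is the normalization of its closure. This closure meets $\mathfrak h\oplus\mathfrak h^*$ in the linear space fixed by $(12)$, in which $(34)$ fixes a subspace of codimension two. This gives a branch orbit for $E_7(a_5)$.

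The orbit $E_8(a_6)$ is even, so $X_A$ has a semismall resolution $T^*(G/P)$. Suppose that all $I_x$ lie in the subgroup $C$ of order $3$. Then $X_C\to X_A$ is étale outside codimension four. Its pullback is a connected étale double cover of an open subset of $T^*(G/P)$ whose complement has codimension at least two. This is impossible, since such a subset is simply connected. Thus some $I_x$ has order $2$, and $x$ is a branch orbit by 2.1(a). ∎

**Lemma 2.3.** *If $K_1,K_2$ are flat for $p\in\mathcal E^t$, then so is $N=K_1\cap K_2$.*

*Proof.* Let $B_i\subset X_N$ be the closed $G$-stable set where $X_N\to X_{K_i}$ is ramified. By 2.2, each $I_x$ is trivial or of prime order. So $I_x\cap N=I_x\cap K_i$ for at least one $i$, and for that $i$ the image of $x$ avoids $B_i$. Hence $B=B_1\cap B_2$ has codimension at least four.

Put $Y=\hat{\mathbb O}/N$, $\mathcal D=\mathcal D_p^N$ and $M_n=\Gamma(Y,\mathcal D/\hbar^n)$, so that $M_1=R^N$. We show by induction on $n\ge1$ that $M_{n+1}\to M_n$ is surjective. The obstruction is the connecting map
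$$\delta:M_n\to H^1(Y,\mathcal O).$$
Computing with Čech cocycles shows that $\delta$ is a derivation. The kernel of $M_n\to R^N$ is $\hbar M_{n-1}$, and it lifts to $M_{n+1}$ by the induction hypothesis. So $\delta$ descends to a derivation $R^N\to H^1(Y,\mathcal O)$.

This derivation vanishes on $R^{K_i}$, because $K_i$ is flat. The $R^N$-module generated by its image is therefore a quotient of $\Omega_{R^N/R^{K_i}}$ for $i=1,2$. Hence it is supported on $B$.

Let $\partial=X_N-Y$. Since $X_N$ is affine, $H^1(Y,\mathcal O)=H^2_\partial(R^N)$. Since $X_N$ is Cohen–Macaulay, $H^j_\partial(R^N)=0$ for $j<2$, and therefore
$$H^0_B(H^2_\partial(R^N))=H^2_B(R^N)=0.$$
Thus $\delta=0$. Passing to the inverse limit proves the lemma. ∎

Reduction to codimension two is used for related extension problems in [Lo21] and [LMM21].

**2.4.** By 2.3, for each $p\in Z^t$ there is a smallest subgroup $N_p$ flat for $p$. It is normal in $A_p$. For $q\in Z^0$ put $\hat\beta(q)=\beta_{N_q}(q)$. From 1.7(c) we get

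(a) $\qquad A_{\gamma_q}\cong A_q/N_q,\qquad\hat{\mathcal J}(\gamma_q)=J(\hat\beta(q)).$

**2.5.** Let $\nu=(\nu_1,\dots,\nu_n)\in\mathbf C^n$ with $\sum\nu_i=0$, and put $P(c)=\prod_i(c-\nu_i\hbar^2)$. Let $\mathcal B^t(\nu)$ be the complete flat $\mathbf C[[\hbar]]$-algebra, with a bracket as in 1.4, generated by $a,b,c$ with relations
$$\{c,a\}=a,\quad\{c,b\}=-b,\quad ab=P(c-t\hbar^2/2),\quad ba=P(c+t\hbar^2/2).$$
When $t=0$ we also set $\{a,b\}=-P'(c)$. This is the completed Rees algebra of the $t$-deformation with parameter $\nu$ of the Kleinian singularity $A_{n-1}$.

For $n=1$ it is the formal Weyl algebra in two variables, or its Poisson analogue. Let $\mathcal C^t(\nu)$ be the completed tensor product of $\mathcal B^t(\nu)$ with $\frac12\dim\mathbb O-1$ copies of the latter algebra.

The components at the leaves of the parameter in 1.4(a) are local, in the following sense. See [N10] for $t=0$, and [Lo22, Remark 3.6], [Lo21, §2.3] for $t=1$.

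(a) *Let $x$ be a branch orbit, let $n=n_{K,x}$ and let $p\in Z^t_K$. The completion of the Rees algebra of $\mathcal A_K(p)$ at a point in the image of $x$ is $\mathcal C^t(\nu)$. Here $\nu\in\mathbf C^n$ represents the component of the parameter at that leaf, and $\nu=0$ if $n=1$.*

We also need:

(b) *The $\mathbf C[[\hbar]]$-algebra $\mathcal C=\mathcal C^t(\nu)$, with its bracket, determines $\nu$ up to permutation and an overall sign.*

We may assume $n\ge2$. Consider the pro-algebraic group of automorphisms of $\mathcal C$ that act trivially on the singular locus of $\mathcal C/\hbar$. A torus in this group acts faithfully and symplectically on the transversal surface, so it has dimension at most one. Thus the torus generated by $\{c,\cdot\}$ is maximal, and it is unique up to conjugacy.

Identify this torus with $\mathbf C^*$. Then $c$ is determined up to adding an element of $\hbar\mathbf C[[\hbar]]$. The product of the weight spaces of weights $1$ and $-1$ is the ideal of the weight zero subalgebra generated by the distinguished polynomial $P(c-t\hbar^2/2)$. So the $\nu_i$ are determined up to a common translation, which is fixed by $\sum\nu_i=0$. The other identification with $\mathbf C^*$ replaces $\nu$ by $-\nu$. This proves (b).

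In the situation of (a) we put
$$v_x(p)=n\sum_i\nu_i^2-t\,\frac{n^2-1}{12}.$$

**Proposition 2.6.** *The number $v_x(p)$ does not depend on the subgroup $K$ flat for $p$. We have $v_{ax}(ap)=v_x(p)$ for $a\in A$. For $q\in Z^0_K$ we have*

(a) $\qquad v_x(\beta_K(q))=v_x(q)-(n_{K,x}^2-1)/12.$

*Proof.* The last two assertions follow from the first and the definitions. For the first, we compare $K$ with $N=N_p$. We have $\mathcal A_K(p)=\mathcal A_N(p)^{K/N}$.

Let $\mathcal C=\mathcal C^t(\nu)$ be the completion attached to $N$, and let $n=n_{N,x}$. The completion attached to $K$ is the algebra of invariants in $\mathcal C$ of the group $(K\cap I_x)/(N\cap I_x)$. If this group is trivial, we are done by 2.5(b). Otherwise it is generated by an involution $\iota$, and $n\in\{1,2\}$.

Let $\iota_0$ be the involution of $\mathcal C$ that changes the signs of $a,b$ and fixes the other generators. We claim that $\iota$ is conjugate to $\iota_0$. Recall that $\iota$ fixes the image of $x$ pointwise.

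If $n=1$, then $\iota$ acts on the cotangent space of $\mathcal C/\hbar$ as a symplectic reflection. If $n=2$, it acts trivially on the cotangent space of the singular locus, and by an involution on the conormal space, which is the Lie algebra $\mathfrak{sl}_2$ spanned by $a,b,c$. The symplectic group acts on $\mathcal C$ in the first case, and $PGL_2$ acts in the second. After conjugating $\iota$ by an element of that group, we may assume that $u=\iota\iota_0$ is pro-unipotent. Then $\iota=u^{1/2}\iota_0u^{-1/2}$, as claimed.

The invariants of $\iota_0$ in $\mathcal B^t(\nu)$ are generated by $a^2$, $b^2$ and $c/2$. We have
$$a^2b^2=P(c-3t\hbar^2/2)\,P(c-t\hbar^2/2).$$
After rescaling $a^2$, the invariants therefore form $\mathcal B^t(\nu')$, where $\nu'$ has the $2n$ entries $\nu_i/2\pm t/4$. Finally,
$$2n\sum_j\nu_j'^2-t\,\frac{4n^2-1}{12}=n\sum_i\nu_i^2+\frac{tn^2}4-t\,\frac{4n^2-1}{12}=n\sum_i\nu_i^2-t\,\frac{n^2-1}{12}.$$
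The proposition now follows from 2.5(b). ∎

## 3. Proof of Theorems 1.2 and 1.3

**3.1.** In each case we shall see that, for an unbalanced $q\in Z^0$, there is a unique $q_0\in Z^0$ with $\gamma_{q_0}\in\mathcal R$ and $\beta(q)=\hat\beta(q_0)$, and that $A_q$ is flat for $q_0$. We define
$$\beta'(q)=\begin{cases}\beta(q)&\text{if $q$ is balanced},\\ \beta_{A_q}(q_0)&\text{otherwise},\end{cases}\qquad\qquad\mathcal J'(\gamma_q)=J(\beta'(q)).$$
The map $\beta'$ is $A$-equivariant. To prove 1.3(b) it is enough to show that $\beta'$ is a bijection between the unbalanced points of $Z^0$ and those of $Z^1$. Indeed, $\beta':Z^0\to Z^1$ is then an equivariant bijection. So it preserves stabilizers, and hence cycles by 1.6(b) and 1.7(a).

**3.2.** Assume that $A=S_3$. Let $F^t$ be the set of $A$-fixed points of $Z^t_{\{1\}}$. By 2.4(a), $F^0$ is in bijection with the set of orbits in $\mathcal R$ with limit $\mathbb O$. By 1.5(c), $\hat\beta=\beta_{\{1\}}$ is a bijection $F^0\to F^1$.

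Let $K\subset A$ have order $2$. We show:

(a) *The set of $A$-fixed points of $Z^t_K$ is $F^t$.*

If $K$ is flat for an $A$-fixed point, then so are its conjugates, and hence so is $\{1\}$ by 2.3. The converse is 1.5(b).

(b) *The set $\beta_K(F^0)$ is disjoint from $F^1$.*

By 2.2(b), there is a branch orbit $x$ with $I_x=K$. Let $x'=ax$ with $a\in A-K$. Then $n_{K,x}=2n_{K,x'}$. By 2.6(a), the function $v_x-v_{x'}$ takes different values at $q$ and at $\beta_K(q)$. But it vanishes at every $A$-fixed point. This proves (b).

By 1.8, an unbalanced point has a stabilizer $K$ of order $2$, and the point matched with it by $\beta_K$ is $A$-fixed. So by (a) and (b), the unbalanced points of $Z^0$ and of $Z^1$ are exactly the points
$$\beta_K^{-1}\hat\beta(q_0)\quad\text{and}\quad\beta_K(q_0),\qquad\text{where }q_0\in F^0,\ |K|=2.$$
In each family, distinct pairs $(q_0,K)$ give distinct points. By definition, $\beta'$ matches the two families.

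A point of $Z^1-F^1$ has at most one preimage under $\beta$, and that preimage is balanced. A point $p\in F^1$ has the balanced preimage $\beta_A^{-1}(p)$ and the three conjugate preimages $\beta_K^{-1}(p)$. These form two $A$-orbits. Both theorems follow in this case.

**3.3.** From now on $A=S_d$ with $d\in\{4,5\}$. To $p\in Z^t$ we attach the function $v(p):\tau\mapsto v_{x_\tau}(p)$ on transpositions. We regard such a function as a weighted graph on $\{1,\dots,d\}$, whose edges form its support.

Let $V$ be the set of functions that are invariant under the group generated by their support. Equivalently, $V$ is the set of weighted graphs in which every connected component is a complete graph with constant weight.

(a) *For $t=0,1$, the map $v$ is an $A$-equivariant bijection $Z^t\to V$. It identifies $Z_K^t$ with the set of $K$-invariant functions supported in $K$.*

Since $e$ is distinguished, $G_e^0$ is unipotent. Thus $H^2(\hat{\mathbb O},\mathbf C)=H^2(G,\mathbf C)=0$, and hence $H^2(X_K^{reg},\mathbf C)=0$.

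By 2.2(a), the leaves of codimension two in $X_K$ have type $A_1$ and correspond to the $K$-conjugacy classes of transpositions in $K$. For $\tau\in K$, the function $v_{x_\tau}$ is a coordinate on the corresponding factor $\mathbf C/\pm1$ in 1.4(a). For $\tau\notin K$ it vanishes on $Z^t_K$. So $v$ is a bijection from $Z^t_K$ to the stated set, and it follows that $v(Z^t)=V$.

Let $p\in Z^t_K$, and let $N$ be the group generated by the support of $v(p)$. It is normal in $K$. There is a unique $p'\in Z_N^t$ with $v(p')=v(p)$. By uniqueness $p'$ is $K$-fixed, so $p'\in Z^t_K$ by 1.5(b). Hence $p'=p$. Thus $v(p)$ determines $p$, and (a) is proved.

We identify both $Z^0$ and $Z^1$ with $V$. Then $N_q$ is generated by the support of $q$. By 2.6(a),

(b) $\qquad\beta_K(q)=q-\tfrac14\chi_K,$

where $\chi_K$ is the characteristic function of the set of transpositions in $K$.

**3.4.** Call a component with at least two vertices a *clique*. The *blocks* of $q\in V$ are its cliques, together with the set of all its isolated vertices if that set is nonempty. A transposition fixes $q$ if and only if its two vertices lie in one block. So $\beta$ subtracts $1/4$ from the weight of every pair inside a block.

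Let $p\in V$ have $r$ isolated vertices, and let $m$ be the number of its cliques of weight $-1/4$. Suppose that $\beta(q)=p$. Then each clique of $p$ is a block of $q$, with weight increased by $1/4$. The remaining blocks of $q$ partition the isolated vertices of $p$, and those that are not singletons have weight $1/4$.

Conversely, such data are the blocks of some $q$ exactly when at most one block is a singleton or has weight zero. Since $A_p$ contains all permutations of the isolated vertices, we obtain:

(a) *The set $\beta^{-1}(p)/A_p$ is in bijection with the set of partitions of $r$ having at most $1-m$ parts equal to $1$. The balanced points correspond to the partitions with at most one part.*

If $m\ge2$ this set is empty. If $m=1$, then $r\le3$, so an allowed partition has at most one part. The same is true if $m=0$ and $r\le2$. For $m=0$ and $r\ge3$ the allowed partitions are as follows.

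$r=3$: $(3),\ (2,1)$.

$r=4$: $(4),\ (3,1),\ (2,2)$.

$r=5$: $(5),\ (4,1),\ (3,2),\ (2,2,1)$.

This proves 1.3(a). It also shows that the fibre over $p$ has more than one element in exactly two cases:

- $p=0$, when it has $d-1$ elements;
- $d=5$ and $p$ is a single edge of weight different from $0$ and $-1/4$, when it has $2$ elements.

**3.5.** The group $A_q/N_q$ is the product of the symmetric group on the isolated vertices of $q$ and a group of order at most $2$. So it is nonabelian in exactly two cases:

- $q=0$, when the group is $S_d$ and $\hat\beta(q)=0$;
- $d=5$ and $q$ is a single edge of weight $u\ne0$, when the group is $S_3$ and $\hat\beta(q)$ is obtained by replacing $u$ with $u-1/4$.

We define $\gamma_{ex}$ to be $\gamma_q$, where $d=5$ and $q$ is a single edge of weight $1/4$. Once this orbit is removed, $\hat\beta$ matches the list above with the list at the end of 3.4. This proves Theorem 1.2.

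**3.6.** By 3.4, the unbalanced points of $Z^0$ are of two kinds:

(i) the functions $\frac14\chi$, where $\chi$ is the characteristic function of the pairs inside the blocks of a set partition of type $(3,1)$, $(2,2)$, $(4,1)$, $(3,2)$ or $(2,2,1)$;

(ii) for $d=5$, the graphs consisting of two disjoint edges with weights $(u,\frac14)$, where $u\ne0,\frac14$.

The same argument, with $1/4$ replaced by $-1/4$, gives the unbalanced points of $Z^1$. They are the functions $-\frac14\chi$ and, for $d=5$, the pairs of disjoint edges with weights $(u',-\frac14)$, where $u'\ne0,-\frac14$.

In case (i) we have $q_0=0$ and $\beta'(\frac14\chi)=-\frac14\chi$. In case (ii), $q_0$ is the edge of weight $u$, and $\beta'$ takes $(u,\frac14)$ to $(u-\frac14,-\frac14)$. So $\beta'$ is a bijection between the unbalanced points. By 3.1, this proves Theorem 1.3. ∎

## 4. Complements

**4.1.** In type $G_2$ the failure of injectivity can be checked independently of §§1–3. The coincidence of induced ideals involved is elementary, and no novelty is claimed for it.

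Let $\alpha_1,\alpha_2$ be the short and the long simple root, and let $\lambda=2\alpha_1+\alpha_2$. Let $\delta$ be either the short root $\alpha_1$ or the long root $3\alpha_1+\alpha_2$. In both cases $\langle\lambda,\delta^\vee\rangle=1$. So $\xi_\delta=\lambda-\delta/2$ is a semisimple element whose centralizer has roots $\pm\delta$. The two orbits $G\xi_\delta$ are distinct.

The ideal $\mathcal J(G\xi_\delta)$ is the annihilator of a scalar generalized Verma module. It has infinitesimal character $\xi_\delta+\delta/2=\lambda$, and its associated variety is the closure of $G_2(a_1)$.

Now $2\lambda$ is the Dynkin element of the subregular orbit in the dual Lie algebra. By [BV85], the maximal ideal with infinitesimal character $\lambda$ has the same associated variety. A strict inclusion of primitive ideals lowers the dimension of the associated variety. Hence both ideals $\mathcal J(G\xi_\delta)$ equal this maximal ideal.

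**4.2.** By [Lo22, §4], $\mathfrak g$ is partitioned into *birational sheets*. They are indexed by the conjugacy classes of pairs $(\mathfrak l,\mathbb O')$, where $\mathfrak l$ is a Levi subalgebra and $\mathbb O'\subset\mathfrak l$ is a birationally rigid nilpotent orbit. The birational sheet of such a pair consists of the orbits birationally induced from $\xi+\mathbb O'$, with $\xi$ central in $\mathfrak l$.

Let $\hat{\mathbb O}/K$ be the open orbit in $G\times^P(\bar{\mathbb O}'+\mathfrak n)$, where $P$ is a parabolic subgroup with Lie algebra $\mathfrak l\oplus\mathfrak n$. It is shown in *loc. cit.* that $\mathbf C[\gamma]$ is a $0$-deformation of $R^K$ for each $\gamma$ in the birational sheet. Moreover, the orbits $\gamma_q$ with $q\in Z^0_K$ are exactly the orbits induced from the various $\xi+\mathbb O'$.

**Theorem 4.3.** *Let $\gamma,\gamma'\in Or(\mathfrak g)$.*

*(a) The $G$-modules $\mathbf C[\gamma]$ and $\mathbf C[\gamma']$ are isomorphic if and only if $\gamma,\gamma'$ lie in the same birational sheet.*

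*(b) The map $\mathcal J$ is injective on the set of orbits in each birational sheet.*

*(c) If $\mathcal A(\gamma)\cong\mathcal A(\gamma')$ as $U(\mathfrak g)$-bimodules, then $\gamma=\gamma'$.*

*Proof.* In the notation of 4.2 we have $\mathbf C[\gamma]\cong R^K$ as $G$-modules. This gives the "if" part of (a), which is due to Losev.

For the converse we use the Grothendieck group of $G$-equivariant coherent sheaves on the nilpotent cone. By [B03] it has the following two bases.

The first consists of the derived direct images of the line bundles on $T^*(G/B)$ attached to dominant weights $\lambda$. Their underlying virtual $G$-modules are the modules $\mathrm{Ind}_T^G\lambda$, which are linearly independent by triangularity. So a class is determined by its underlying virtual $G$-module, a fact familiar from Vogan's theory of associated cycles.

The second is indexed by the pairs consisting of a nilpotent orbit and an irreducible equivariant vector bundle on it. The basis element is supported on the closure of the orbit, and restricts to the bundle up to sign.

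In the second basis, the class of $R^K$ involves only orbits in $\bar{\mathbb O}$, and its terms at $\mathbb O$ give the representation $\mathbf C[A/K]$. Thus the $G$-module $R^K$ determines $\mathbb O$ and the $A$-module $\mathbf C[A/K]$.

If $A$ is abelian, then $K$ is the kernel of this module. If $A=S_d$ with $d\le5$, the character of the module determines the number of elements of $K$ of each cycle type. From the list of subgroups of $S_d$, a subgroup is determined up to conjugacy by its order, whether it is cyclic, and whether it contains a transposition. So in all cases $K$ is determined up to conjugacy.

By 4.2, the closure of $\bigcup_{q\in Z^0_K}\gamma_q$ is the closure of the Jordan class of $(\mathfrak l,\mathbb O')$. It therefore determines this pair up to conjugacy. This proves (a).

By §3, in a fibre of $\mathcal J$ with more than one element, the list of the orders of the groups $A_q$ is one of
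$$(6,2),\qquad(24,6,8),\qquad(120,24,12,8),\qquad(12,4).$$
The orders within each list are distinct, whereas $|A_q|=|K|$ is constant on a birational sheet. This proves (b).

The bimodule $\mathcal A(\gamma)$ determines its annihilator $\mathcal J(\gamma)$. Under the adjoint action it is isomorphic to $\mathbf C[\gamma]$. Thus (c) follows from (a) and (b). ∎
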